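\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
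\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The rank of a fusion category bounds its centre,\\ unless a small prime ramifies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Morrison and Walker \cite{MW} counted the simple objects in the centre of the
extended Haagerup subfactor by a computer search starting from its fusion
rules. We ask whether the number of simple objects in $Z(\cC)$ can be bounded
using only the rank of $\cC$, that is, its own number of simple objects. By
\cite{BNRW}, this is equivalent to Ostrik's question \cite{O1} of whether there
are finitely many fusion categories of each rank.

We prove such a bound outside of one arithmetic situation. Write $\bbK_\cC$ for
the number field generated by the formal codegrees of $\cC$. For a unitary
category this is just $\bbQ(\dim\cC)$. Write $v_p$ for the $p$-adic valuation,
normalized by $v_p(p)=1$. Since $\dim\cC$ is a $d$-number \cite{O2},
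$v_p(\dim\cC)$ does not depend on a choice of prime above $p$.

\begin{thm}\label{thm:main}
For each $r$ there is a number $B(r)$ with the following property. If $\cC$ is
a spherical fusion category of rank $r$ with $\FPdim\cC>B(r)$, then $\bbK_\cC$
has a subfield $L\neq\bbQ$ such that every prime $p$ ramified in $L$ satisfies
\[ p\le B(r)\qquad\text{and}\qquad v_p(\dim\cC)>\tfrac23 . \]
\end{thm}

Only finitely many fields $L$ can occur for each $r$. So in any infinite family
of fixed rank, infinitely many of the fields $\bbK_\cC$ share a subfield other
than $\bbQ$. Nothing is assumed about $\bbK_\cC$, and in the following
consequence it is free to vary.

\begin{cor*}
There are finitely many spherical fusion categories of rank $r$ satisfying one
of the following conditions, and their centres have at most $B(r)^2$ simple
objects.
\begin{enumerate}
\item[(a)] $v_p(\dim\cC)\le\frac23$ for every prime $p$ ramified in $\bbK_\cC$.
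\item[(b)] $\bbK_\cC$ is generated by square roots, and no prime ramified in
it divides $\dim\cC$.
\item[(c)] No prime $p\le B(r)$ ramifies in $\bbK_\cC$.
\end{enumerate}
\end{cor*}

The Haagerup, Asaeda--Haagerup and extended Haagerup categories all satisfy
(a). The proof depends on writing down certain columns of the induction matrix
directly. Let $F\colon Z(\cC)\to\cC$ be the restriction functor.

\begin{thm}\label{thm:columns}
Let $\cC$ be spherical, with $0<v_p(\dim\cC)<1$, and let $e$ be the
ramification index of $p$ in $\bbK_\cC$. Then $e$ divides $p-1$ and
$v_p(\dim\cC)=1-1/e$. The inertia group at $p$ moves $\one\in Z(\cC)$ through
$e$ simple objects $\omega_a$. For each pair of these, there are $(p-1)/e$
simple objects $\gamma$, with twists of order $p$, such that
\[ F(\gamma)=\pm\bigl(F(\omega_a)-F(\omega_{a'})\bigr)\quad\text{in }K(\cC). \]
\end{thm}

For extended Haagerup $p=13$ and $e=3$, and this accounts for three of the four
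groups of equal columns found in \cite{MW}.

We do not settle Ostrik's question in full, and we do not compute $B(r)$. We
describe what is left at the end of the article.

\subsection*{Earlier work}
Finiteness in each rank is known for weakly integral categories, by Landau's
argument with unit fractions \cite{ENO}. It is also known for modular
categories \cite{BNRW} (effectively in \cite{Li}), and for braided and
$G$-crossed braided categories \cite{JMNR}. Without such hypotheses the results
are for specific ranks. See \cite{O1,O3,DPP} for ranks two to four; preprints
of Palcoux concern ranks up to eight.

Our last step is Landau's argument. The idea that the twists of $Z(\cC)$
restrict the field of dimensions is Ostrik's \cite{O1,O3}. The congruence in
Lemma \ref{lem:local} is of the kind used to prove Cauchy theorems in
\cite{KSZ,BNRW}, and the mean square in Lemma \ref{lem:level} is Cassels'
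\cite{Cas}. Meng, Schopieray and Yu \cite{MSY} use both the trace form on
Gaussian periods and the prime factors of the modular representation to study
categories of prime dimension. The modular data for extended Haagerup was found
by Gannon and Morrison \cite{GM}.

\section{Centres and the modular group}
Let $\cC$ be a spherical fusion category over $\bbC$, with $D=\dim\cC$ and
induction functor $I$. We give $V=K(Z(\cC))\otimes\bbC$ the inner product for
which the simple objects are orthonormal, and write $x_Y=\ip{x}{Y}$ for
coordinates. Let $N_x$ be multiplication by $x\in V$. Let $S$ be the normalized
$S$-matrix and $T$ the diagonal matrix of twists $\theta_Y$. Put
$s(x)=\ip{Sx}{\one}$, so that $s(Y)=\dim(Y)/D$ is real and non-zero for simple
$Y$. We need four facts.

\begin{fact}\label{f:verlinde}
The matrix $S$ is symmetric and unitary. The operators $N_x$ are exactly those
diagonalized by $S$, and the eigenvalues of $N_x$ are the numbers
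$(Sx)_X/s(X)$. Each $1/s(Y)$ is an algebraic integer, as is each entry of $DS$.
\end{fact}
(This is the Verlinde formula, together with \cite[Lemma 1.2]{EG}.)

\begin{fact}\label{f:codegrees}
We have $I(\one)=\bigoplus_E \dim(E)\,Z_E$, where $E$ runs over the irreducible
representations of $K(\cC)\otimes\bbC$ and the $Z_E$ are distinct simple
objects. The formal codegree $f_E$ equals $1/s(Z_E)$. It is positive, and
\begin{equation}\label{eq:class}
\sum_E \frac{\dim E}{f_E}=1 .
\end{equation}
The vector $I(\one)$ is fixed by $S$ and by $T$.
\end{fact}
(See \cite[Section 2]{O3}, and \cite{KR} for the last sentence.)

Both $D$ and $\FPdim\cC$ are formal codegrees. The Galois group permutes the
$E$, preserving $\dim E$ and conjugating $f_E$, so
$[\bbK_\cC:\bbQ]\le r!$ for $\cC$ of rank $r$.

Let $N$ be the order of $T$, and write $\sigma_l$ for the automorphism
$\zeta_N\mapsto\zeta_N^l$ of $\bbQ(\zeta_N)$.

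\begin{fact}\label{f:galois}
Sending $\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to $S$
and $\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $T$
defines a representation $\rho$ of $\SL_2(\bbZ/N)$ over $\bbQ(\zeta_N)$. The
matrix $G_l=\rho(\diag(l,l^{-1}))$ is a signed permutation matrix, and
$\sigma_l(S)=G_lS=SG_l^{-1}$.
\end{fact}
(See \cite[Theorem 6.7]{NS} and \cite[Theorem II]{DLN}.)

Checking on $\fs$ and $\ft$, we see that $\sigma_l(\rho(g))$ is $\rho$ of the
conjugate of $g$ by $\diag(l,1)$. Also $G_lTG_l^{-1}=T^{l^2}$, and
\begin{equation}\label{eq:conj}
\sigma_l(s(Y))=s(G_l^{-1}Y)=\ip{SG_l^{-1}\one}{Y}.
\end{equation}
Since $G_l$ fixes $I(\one)$, it permutes the $Z_E$ without signs.

\begin{fact}\label{f:rotation}
For simple objects $X,W$ of $Z(\cC)$ and $n\ge1$, the $W$-coordinate of
$ST^nN_XT^{-n}S^{-1}\one$ is the trace of an operator on
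$\Hom(W,X^{\otimes n})$ whose $n$-th power is $\theta_W^{-1}$.
\end{fact}
(This is the formula for generalized Frobenius--Schur indicators in
\cite[Proposition 6.1]{NS}, applied to the modular category $Z(\cC)$. The
operator is a rotation. Other conventions dualize $W$ or invert $\theta_W$,
which makes no difference below.)

Now fix a prime $p$, and write $N=N_pN'$ with $N_p$ a power of $p$ and
$p\nmid N'$. Then $\SL_2(\bbZ/N)=\SL_2(\bbZ/N_p)\times\SL_2(\bbZ/N')$, and
accordingly
\[ S=RR',\qquad T=T_pT'. \]
The matrix $R$ has entries in $\bbQ(\zeta_{N_p})$, and $R'$ has entries in
$\bbQ(\zeta_{N'})$. Both are symmetric, because transposition corresponds to
exchanging the diagonal entries in $\SL_2$. The inertia group at $p$ is
$I_p=(\bbZ/N_p)^\times$, and for $l\in I_p$ we have
$\sigma_l(R)=G_lR=RG_l^{-1}$.

We call a simple object \textbf{$p$-regular} if $T_p$ fixes it, and
\textbf{$p$-singular} otherwise. Write $P_0$ for the projection onto the span
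of the $p$-regular objects. For $k\in I_p$ we have
$\fs^{-1}\ft^k\fs=\ft^{-1/k}\diag(-1/k,-k)\,\fs\,\ft^{-1/k}$ in
$\SL_2(\bbZ/N_p)$. Thus for vectors $x,y$ fixed by $T_p$,
\begin{equation}\label{eq:bruhat}
\ip{T_p^kRx}{Ry}=\ip{G_{-1/k}Rx}{y}.
\end{equation}

\section{One prime at a time}
We first see that inertia at a large prime hardly moves the numbers $s(Y)$.

\begin{lem}\label{lem:large}
If $Y$ is $p$-regular and $l\in I_p$, then $|\sigma_l(s(Y))-s(Y)|\le2/\sqrt p$.
\end{lem}
\begin{proof}
We may assume $p\mid N$. Put $x=G_l^{-1}\one-\one$. By \eqref{eq:conj} the
difference is $\ip{Sx}{Y}$, which has size at most $\|P_0Sx\|=\|P_0Rx\|$. Now
$\|P_0Rx\|^2$ is the average of $\ip{T_p^kRx}{Rx}$ over $k\in\bbZ/N_p$. The
terms with $k\in I_p$ sum to zero by \eqref{eq:bruhat}, since
$\sum_{k\in I_p}G_kx=0$. The other terms contribute at most
$\|x\|^2/p\le4/p$.
\end{proof}

For small primes we need to control the denominators of $R$.

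\begin{lem}\label{lem:local}
The matrices in $\rho(\SL_2(\bbZ/N'))$ are integral at every prime $\fp$ above
$p$. Consequently the entries of $R$ are integral away from $p$, and have
valuation at least $-v_p(D)$ at $p$.
\end{lem}
\begin{proof}
Choose a power $n>1$ of $p$ with $N_p\mid n$ and $n\equiv1\pmod{N'}$. Then
$T^n=T'$, and the $n$-th power map is the identity on $\bbZ[\zeta_N]/\fp$.
Define a linear map by $\Psi(x)=ST'N_xT'^{-1}S^{-1}\one$.

All the $n$-th roots of $\theta_W^{-1}$ are congruent, modulo a prime above
$\fp$, to a single root of unity $\mu_W$. So Fact \ref{f:rotation} gives
\begin{equation}\label{eq:frob}
\Psi(x)_W\equiv\mu_W\,(x^n)_W \pmod\fp
\end{equation}
when $x$ is a simple object. The fusion ring is commutative, so $x\mapsto x^n$
is linear modulo $\fp$, and \eqref{eq:frob} holds for all $\fp$-integral $x$.

Put $U=ST'S^{-1}$, and let $\Pi$ be a spectral projection of $T'$. It is
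diagonal and commutes with $S^2$. The corresponding spectral projection of $U$
is $S\Pi S^{-1}=S^{-1}\Pi S$, which by Fact \ref{f:verlinde} is $N_\epsilon$
for an idempotent $\epsilon$. The braid relation $T'UT'=UT'U$ gives
$U\Pi U^{-1}=T'^{-1}N_\epsilon T'$, and hence
\[ \Psi(\epsilon)=U\Pi U^{-1}\one=T'^{-1}\epsilon . \]

Suppose that $\epsilon$ is not $\fp$-integral. Choose $\lambda$ of positive
valuation so that $x=\lambda\epsilon$ is $\fp$-integral and non-zero modulo
$\fp$. Then $x^n=\lambda^{n-1}x\equiv0$, so $T'^{-1}x=\Psi(x)\equiv0$ by
\eqref{eq:frob}, a contradiction. Thus each $N_\epsilon$ is $\fp$-integral, and
so is $U$. The matrices $T'$ and $U$ generate $\rho(\SL_2(\bbZ/N'))$.

Applying this at each prime $q\neq p$ shows that $R$ is integral at $q$. The
bound at $p$ follows from $R=R'^{-1}S$ and Fact \ref{f:verlinde}.
\end{proof}

When $v_p(D)<1$, this puts the entries of $R$ in a lattice with few short
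vectors. Let $p$ be odd and $\zeta=\zeta_p$. Given a subgroup
$H\subset\bbF_p^\times$ of order $m$ and index $e$, put $A=\bbF_p^\times/H$.
The Gaussian periods $\eta_a=\sum_{h\in H}\zeta^{ah}$, for $a\in A$, are an
integral basis of the fixed field $L_H\subset\bbQ(\zeta)$.

\begin{lem}\label{lem:lattice}
The elements of $L_H$ which are integral away from $p$, and have valuation
greater than $-1$ at $p$, are the sums $y=\sum_a n_a(m-\eta_a)/p$ with
$n_a\in\bbZ$. Taking traces from $L_H$ to $\bbQ$,
\[
\Tr y=\sum_a n_a,\qquad n_a=-\Tr(y\,\eta_{-a}),\qquad
\Tr|y|^2=\frac1p\Bigl(\sum_a n_a^2+m\bigl(\sum_a n_a\bigr)^2\Bigr).
\]
In particular $\Tr|y|^2\ge2/p$ when $y\neq0$.
\end{lem}
\begin{proof}
The elements $m-\eta_a$ lie in the prime ideal above $p$, which has index $p$.
Since $\sum_a\eta_a=-1$, they span a lattice of index $1+me=p$, so they are a
basis of that ideal. The formulas follow from $\Tr\eta_a=-1$ and
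$\Tr(\eta_a\eta_{-b})=p\delta_{ab}-m$.
\end{proof}

\begin{lem}\label{lem:level}
If $p\mid N$ and $v_p(D)<1$, then $p$ is odd and $N_p=p$.
\end{lem}
\begin{proof}
Write $M(\alpha)$ for the mean of the squared absolute values of the conjugates
of $\alpha$. If $\alpha\neq0$ lies in the prime above $p$ in
$\bbZ[\zeta_{p^b}]$, then $M(\alpha)\ge2$. To see this, expand $\alpha$ over
$\bbZ[\zeta_p]$ in the powers $\zeta_{p^b}^i$ with $0\le i<p^{b-1}$. Then
$M(\alpha)$ is the sum of the values of $M$ on the coefficients, and each
non-zero coefficient contributes at least $1$. If there is only one, it lies in
the prime above $p$ and contributes at least $2p/(p-1)$. (Use Lemma
\ref{lem:lattice} for odd $p$; for $p=2$ it is an even integer.)

Put $w=R\one$. By Lemma \ref{lem:local}, each non-zero coordinate has
$M(w_Y)\ge2/p^2$. Since $G_lw=\sigma_l(w)$, the $I_p$-orbit $\Omega$ of $Y$
contributes $|\Omega|\,M(w_Y)$ to $\|w\|^2=1$.

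We have $\ip{w}{I(\one)}=\ip{\one}{I(\one)}=1$, so $w_Y\neq0$ for some $Y=Z_E$.
We claim that the orbit of this $Y$, which is $p$-regular, contributes at least
$2/p$. There are no signs on it, so $|\Omega|\ge[\bbQ(w_Y):\bbQ]$. If $w_Y$
does not lie in $\bbQ(\zeta_p)$, this degree is at least $p$ and the claim
follows. Otherwise it follows from Lemma \ref{lem:lattice} for odd $p$, and
from $w_Y\in\bbZ$ for $p=2$.

For $p=2$ this leaves no room for other orbits, so $T_pw=w$. For odd $p$, an
object on which $T_p$ has order at least $p^2$ has an orbit of size at least
$p(p-1)/2$, because $G_lT_pG_l^{-1}=T_p^{l^2}$. If $w$ were non-zero there,
that orbit would contribute at least $1-1/p$, which is too much. So $T_p^pw=w$.

Any power of $T_p$ fixing $w$ also fixes $S\one=R'w$. No coordinate of $S\one$
vanishes, so that power is the identity.
\end{proof}

We can now calculate columns of $R$ exactly. Write $P_t$ for the projection
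onto the $\zeta^t$-eigenspace of $T_p$. A \textbf{signed object} is plus or
minus a simple object.

\begin{prop}\label{prop:column}
Suppose $p\mid N$ and $v_p(D)<1$. Let $X$ be a $p$-regular simple object, such
that no $G_l$ with $l\in I_p=\bbF_p^\times$ sends $X$ to $-X$. Let $H$ be its
stabilizer, and put $\omega_a=G_a^{-1}X$ for $a\in A$. Then there is a
$c_0\in A$ with the following property.

For each $t\in\bbF_p^\times$, and each pair $\{a,a'\}$ of distinct elements of
$A$ with $aa'c_0=-tH$, there is a signed object
$\gamma_{t,a}=-\gamma_{t,a'}$ with twist $\theta_X\zeta^t$. Different choices
of $t$ and $\{a,a'\}$ give different simple objects, and
\begin{equation}\label{eq:column}
RX=\sum_{a}\frac{m-\eta_{ac_0}}{p}\,\omega_a
+\sum_{t,\{a,a'\}}\frac{\eta_{a'c_0}-\eta_{ac_0}}{p}\,\gamma_{t,a}.
\end{equation}
Moreover, $S(\gamma_{t,a}-\omega_a+\omega_{a'})$ vanishes at every $p$-regular
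object.
\end{prop}
\begin{proof}
Put $w=RX$. The $\omega_a$ are orthonormal, $R\omega_a=\sigma_a(w)$, and
$\ip{w}{\omega_a}=\sigma_a(w_X)$. The coordinates of $w$ are fixed by $H$, so
by Lemma \ref{lem:local} they lie in the lattice of Lemma \ref{lem:lattice}.

First we show that $u=\sum_a\omega_a$ is fixed by $\SL_2(\bbF_p)$. It is fixed
by the upper triangular matrices, so it generates a quotient of the permutation
representation on the projective line. That representation is the sum of the
trivial and Steinberg representations. Let $u_1$ be the Steinberg component of
$u$. In the permutation representation, the Steinberg component of the point
$\infty$ has squared norm $p/(p+1)$, while $P_t$ applied to the point $0$ has
squared norm $1/p$. Hence for $t\neq0$
\[ \|P_tRu\|^2=\frac{p+1}{p^2}\,\|u_1\|^2\le\frac{(p+1)e}{p^2}<1 . \]
But $Ru=\Tr w$ has integer coordinates, so $u_1=0$. Thus $Ru=u$, and in
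particular $\Tr w_X=1$.

Next we find the $p$-regular coordinates of $w$. By \eqref{eq:bruhat},
\[
\|P_0w\|^2=\frac1p\Bigl(1+\sum_{l\in\bbF_p^\times}\sigma_l(w_X)\Bigr)=\frac{1+m}{p}.
\]
The coordinates at the $\omega_a$ already contribute $\Tr|w_X|^2$, which is at
least $(1+m)/p$ by Lemma \ref{lem:lattice}. So equality holds, which forces
$w_X=(m-\eta_{c_0})/p$ for some $c_0$, and $w$ vanishes at all other
$p$-regular objects.

For the remaining coordinates, write $w=\sum_{c\in A}n_c\,(m-\eta_c)/p$, where
the $n_c$ are now vectors with integer coordinates. By Lemma \ref{lem:lattice},
\[ n_c=Rx_c,\qquad\text{where}\qquad x_c=-\sum_a\eta_{-ca}\,\omega_a . \]
We have $G_ln_c=n_{c/l}$ and $\ip{x_c}{x_{c'}}=p\delta_{cc'}-m$, and we have
just seen that $P_0n_c=\omega_{c/c_0}$. So for $k\neq0$, \eqref{eq:bruhat}
gives
\[ \ip{T_p^kn_c}{n_{c'}}=\ip{n_{-ck}}{x_{c'}}=-\eta_{-cc'k/c_0}. \]
Taking the Fourier transform in $k$, we obtain for $t\neq0$
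\[
\ip{P_tn_c}{P_tn_{c'}}
=\delta_{cc'}-\frac1p\sum_{k\in\bbF_p}\sum_{h\in H}\zeta^{-k(t+cc'h/c_0)}
=\delta_{cc'}-\delta_{cc'/c_0,\,-tH}.
\]
Put $\gamma_{t,a}=P_tn_{ac_0}$, and define $a'$ by $aa'c_0=-tH$. This integer
vector is zero if $a=a'$. Otherwise it has norm one, is the negative of
$\gamma_{t,a'}$, and is orthogonal to the others. This proves
\eqref{eq:column}. The twists are as claimed, because $T'$ commutes with
$\SL_2(\bbF_p)$.

Finally, let $W$ be the $\SL_2(\bbF_p)$-subrepresentation generated by $X$. By
the Bruhat decomposition, it is spanned by the $\omega_b$ and the
$T_p^kR\omega_b$. It contains each $\gamma_{t,a}=P_tRx_{ac_0}$, so it is
exactly the span of the $\omega$'s and the $\gamma$'s. Put
$z=\gamma_{t,a}-\omega_a+\omega_{a'}$. Equation \eqref{eq:column} shows that
$\ip{w}{z}=0$, and conjugating gives $\ip{R\omega_b}{z}=0$ for every $b$. As
$R$ is symmetric and $Rz\in W$, the vector $Rz$ is a combination of the
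$\gamma$'s. So $P_0Sz=R'P_0Rz=0$.
\end{proof}

Taking the coordinate at $\one$ in the last statement, we find
\begin{equation}\label{eq:difference}
s(\gamma_{t,a})=\sigma_a(s(X))-\sigma_{a'}(s(X)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:columns}]
If $p\nmid N$, then $S=R'$ is integral at $p$ and $v_p(D)=0$. So we may assume
$p\mid N$ and $v_p(D)<1$, which is all that we use. Apply Proposition
\ref{prop:column} to $X=\one$, where there are no signs on the $\omega_a$.

By \eqref{eq:conj}, $H$ fixes every $s(Y)$. By \eqref{eq:difference}, no other
element of $I_p$ fixes $s(\one)=1/D$. So the index $e$ of $H$ is the
ramification index of $p$ in $\bbK_\cC$. The least valuation of a coordinate of
$S\one$ is $-v_p(D)$, and the least valuation of a coordinate of $R\one$ is
$1/e-1$. These agree, since $R'$ and its inverse are integral at $p$.

A given pair $\{a,a'\}$ occurs for $m=(p-1)/e$ values of $t$. With $z$ as
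above, $Sz$ vanishes at every $Z_E$, while $SI(\one)=I(\one)$ vanishes at all
other objects. By Fact \ref{f:verlinde}, $I(Fz)=z\cdot I(\one)=0$. So
$\ip{Fz}{Fz}=\ip{I(Fz)}{z}=0$, and $Fz=0$.
\end{proof}

The next lemma is the only place where the bound $2/3$ matters.

\begin{lem}\label{lem:small}
Suppose $p$ ramifies in $\bbK_\cC$ and $v_p(D)\le2/3$. Let $Y$ be a simple
object of $Z(\cC)$, and $l\in I_p$.
\begin{enumerate}
\item If $Y$ is $p$-singular, then $s(Y)$ has trace zero, and
$\sigma_l(s(Y))/s(Y)$ lies in a finite set depending only on $p$.
\item If $Y$ is $p$-regular, then either $\sigma_l(s(Y))=\pm s(Y)$, or
$\sigma_l(s(Y))-s(Y)=\pm s(Y')$ for a simple object $Y'$ with twist
$\theta_Y\zeta^t$, where $t\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
By the previous proof, $I_p$ acts on the numbers $s(Y)$ through a group of
order $e\in\{2,3\}$.

An involution of a set of size $e$ then exchanges at most one pair of elements.
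So for $t\neq0$, \eqref{eq:column} shows that $P_tR\one$ is
$(\eta_b-\eta_{b'})\gamma/p$ for a single signed object $\gamma$, or is zero.
If $T_pY=\zeta^tY$, then
\[ s(Y)=\ip{R'P_tR\one}{Y}=\frac{\eta_b-\eta_{b'}}{p}\,\ip{R'\gamma}{Y}. \]
The last factor is fixed by $I_p$, and the conjugates of $\eta_b-\eta_{b'}$
under $I_p$ sum to zero. This proves the first part.

For the second, suppose that some $G_k$ with $k\in I_p$ sends $Y$ to $-Y$. Then
$\sigma_k$ negates $s(Y)$, so $e=2$ and all of $I_p$ acts on $s(Y)$ by signs.
Otherwise Proposition \ref{prop:column} applies to $Y$. Either $G_l$ fixes $Y$,
or we use \eqref{eq:difference} with $a=l$ and $a'=1$.
\end{proof}

\section{Finiteness}
We now prove Theorem \ref{thm:main}. In a sequence of counterexamples, each
term of \eqref{eq:class} will either be constant, or converge to an algebraic
number of trace zero. The constant terms must then account for the whole sum.

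Suppose that the theorem fails in rank $r$. Then for each $n$ there is a
spherical category $\cC_n$ of rank $r$, with $\FPdim\cC_n>n$, such that
$\Gal(\bbK_{\cC_n}/\bbQ)$ is generated by the inertia groups at the primes $p$
with $p>n$ or $v_p(\dim\cC_n)\le2/3$. (Otherwise we could take $L$ to be the
fixed field of those inertia groups.)

Fix a non-principal ultrafilter on the natural numbers. Limits are taken along
it, and ``almost all $n$'' refers to it. The Galois groups are abelian of
bounded order. So for almost all $n$ we may identify them with one group $\cG$,
having fixed non-trivial generators $g_i$, where $g_i$ lies in the inertia
group at a prime $p_i(n)$ as above. Each sequence $p_i(n)$ either tends to
infinity or is constant for almost all $n$. Let $\cP$ be the finite set of
constant values. Lemma \ref{lem:small} applies at each $p\in\cP$, for almost
all $n$.

For $J\subset\cP$, a \textbf{sequence of type $J$} is a sequence of numbers
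$y_n\in\bbK_{\cC_n}$ such that, for almost all $n$, we have $y_n=\pm s(Y_n)$
for a simple object $Y_n$ of $Z(\cC_n)$ whose twist has order $\prod_{p\in J}p$.
Such a sequence lies in $[-1,1]$, so it has a limit. By \eqref{eq:conj}, $\cG$
acts on the sequences of each type. We call $y$ \textbf{stationary} if it is
constant for almost all $n$.

Let $\tau$ be the $\bbQ$-linear map taking an algebraic number to the mean of
its conjugates, and let $\mathcal Z$ be its kernel.

\begin{prop}\label{prop:limit}
Let $y$ be a sequence of type $J$. If $J$ is non-empty, or if $y$ is not
stationary, then $\lim y$ is algebraic and lies in $\mathcal Z$.
\end{prop}
\begin{proof}
We use downward induction on $J$. If $y$ is stationary and $J$ is non-empty,
the first part of Lemma \ref{lem:small} gives the result.

Suppose that $y$ is not stationary. Then $\lim gy=0$ for some $g\in\cG$. For
otherwise the $1/y_n$ would be algebraic integers of bounded degree with
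bounded conjugates, for almost all $n$, and there are only finitely many of
these.

We return from $gy$ to $y$ by applying generators $g_i$ one at a time. As $\cG$
is abelian, we may begin with those whose prime lies in $J$. By the first part
of Lemma \ref{lem:small}, each of these multiplies the sequence by a bounded
factor, so the limit remains zero.

It is now enough to show that if $y'$ has type $J$ and $\lim y'\in\mathcal Z$,
then $\lim g_iy'\in\mathcal Z$ for each remaining generator. If
$p_i(n)\to\infty$, then the objects in question are $p_i(n)$-regular for almost
all $n$, and $\lim g_iy'=\lim y'$ by Lemma \ref{lem:large}. Otherwise
$p_i(n)=p$ for some $p\in\cP\setminus J$. By the second part of Lemma
\ref{lem:small}, either $g_iy'=\pm y'$ for almost all $n$, or $g_iy'-y'$ is a
sequence of type $J\cup\{p\}$. In the latter case its limit is in $\mathcal Z$
by induction. In both cases $\lim g_iy'\in\mathcal Z$.
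\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Label the irreducible representations $E$ of $K(\cC_n)\otimes\bbC$. There are
at most $r$ of them. So for almost all $n$, their number and dimensions are
independent of $n$, and each $g\in\cG$ permutes the numbers $y_E=1/f_E$ by a
fixed permutation of the labels which preserves $\dim E$. By Fact
\ref{f:codegrees}, each $y_E$ is a sequence of type $\emptyset$.

Let $\Sigma$ be the set of labels for which $y_E$ is stationary. Conjugates of
stationary sequences are stationary, so $\sum_{E\in\Sigma}\dim(E)\,y_E$ is a
rational constant for almost all $n$. Take the limit of \eqref{eq:class} and
apply $\tau$. By Proposition \ref{prop:limit} the terms outside $\Sigma$
disappear, leaving
\[ \sum_{E\in\Sigma}\dim(E)\,y_E=1 . \]
Every term of \eqref{eq:class} is strictly positive, so $\Sigma$ contains every
label. In particular $\FPdim\cC_n$ is constant for almost all $n$. This
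contradicts $\FPdim\cC_n>n$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Condition (b) implies (a). Indeed, at a ramified prime with $v_p(\dim\cC)<1$
the inertia group is cyclic, so $e=2$ and $v_p(\dim\cC)=1/2$. Every field
$L\neq\bbQ$ has a ramified prime, so (a) and (c) each force
$\FPdim\cC\le B(r)$. This leaves finitely many fusion rings, and each has
finitely many categorifications by Ocneanu rigidity \cite{ENO}. The rank of
$Z(\cC)$ is at most $\FPdim Z(\cC)=(\FPdim\cC)^2$.
\end{proof}

\section{Calculations}
If $\cC$ is unitary and $\sigma_l$ fixes $D$, then $G_l^{-1}\one$ has dimension
one and so is invertible. By \eqref{eq:conj}, $\sigma_l$ then multiplies each
$s(Y)$ by a sign, and so fixes the totally positive numbers $f_E$. This shows
that $\bbK_\cC=\bbQ(D)$, as we claimed at the start.

For the even parts of the three exotic subfactors of index less than five we
have the following values, where
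$\eta=\zeta_{13}^2+\zeta_{13}^3+\zeta_{13}^{10}+\zeta_{13}^{11}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
 & D & p & v_p(D) & (p-1)/e\\ \hline
\text{Haagerup} & 3\sqrt{13}\,(3+\sqrt{13})/2 & 13 & 1/2 & 6\\
\text{Asaeda--Haagerup} & 8\sqrt{17}\,(4+\sqrt{17}) & 17 & 1/2 & 8\\
\text{extended Haagerup} & 65/(7-5\eta) & 13 & 2/3 & 4
\end{array}
\]
In each case $p$ is the only ramified prime. In the last row, $7-5\eta$ has
norm $13$.

We can compare Theorem \ref{thm:columns} with the matrix $I_{EH1}$ in
\cite{MW}. The three objects $\omega_a$ are its columns $5$, $4$ and $2$:
\[ (1,0,0,0,0,0),\qquad(1,1,1,1,1,1),\qquad(1,1,2,4,5,3). \]
Their differences are
\[ (0,1,1,1,1,1),\qquad(0,0,1,3,4,2),\qquad(0,1,2,4,5,3), \]
and these are columns $19$--$22$, $15$--$18$ and $7$--$10$. Similarly, in
$I_{AH1}$ the eight columns $11$--$18$ are each the difference of columns $7$
and $9$.

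Equation \eqref{eq:difference} can also exclude candidate fusion rings. If
$0<v_p(D)<1$, and $D'\neq D$ is conjugate to $D$ under inertia at $p$, then
$DD'/(D-D')$ must be an algebraic integer. For example, take a near-group ring
with a group $G$ of order $n$ and $X^2=\sum_{g\in G}g+knX$. Here
\[ \frac1{D'}-\frac1D=\pm\frac{k}{\sqrt{n(k^2n+4)}} . \]
If some odd prime divides $k^2n+4$ exactly once, then a spherical
categorification can exist only when $k^2$ divides $4n$.

Two cases of Ostrik's question remain beyond this method. When
$2/3<v_p(D)<1$, Proposition \ref{prop:column} still holds, but $P_tR\one$ can
involve several objects and the proof of the first part of Lemma
\ref{lem:small} breaks down. The more serious case is when the small ramified
primes divide $D$. For instance, the near-group rings above with $n=5$ and
$5k^2+4$ a square form an infinite family of rank six, with field
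$\bbQ(\sqrt5)$ and $v_5(D)=1$. Theorem \ref{thm:main} says nothing about
whether they can be categorified.

\end{document}
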